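\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\e{\varepsilon}
\def\one{{\bf 1}}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt}
\def\endpf{\qed\medskip}

\title{Sets of uniform convergence of more than polylog density\thanks{2020 AMS subject classification: 42A20, 42A55, 43A46, 46B07. Key words: UC-sets, mesh condition, selectors, subspaces of $\ell_\infty^n$.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the counting function of a set of uniform convergence can grow faster than every power of $\log N$. More precisely, for every $\e>0$ we construct a set $\Lambda$ of positive integers which has at least $\exp\big(c(\e)(\log N/\log\log N)^{1/3}\big)$ elements below $N$ for all large $N$, and such that every Fourier partial sum operator has norm at most $1+\e$ on the continuous functions with spectrum in $\Lambda$. This set is not $p$-Sidon for any $p<2$.
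\end{abstract}

\section{Introduction}

The density problem for sets of uniform convergence asks how many frequencies one can allow before some continuous function using only these frequencies has a Fourier series which fails to converge uniformly. Let $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. For a set $\Lambda$ of positive integers let $C_\Lambda$ be the space of continuous functions on $\T$ whose Fourier coefficients vanish off $\Lambda$, and put
\[
S_Nf(t)=\sum_{\lambda\in\Lambda,\ \lambda\le N}\hat f(\lambda)e(\lambda t),\qquad
U(\Lambda)=\sup_N\|S_N:C_\Lambda\to C_\Lambda\|.
\]
One calls $\Lambda$ a {\em set of uniform convergence}, or a UC-set, if $S_Nf\to f$ uniformly for all $f\in C_\Lambda$. The notion goes back to Ul'yanov \cite{u}. By the uniform boundedness principle and Fej\'er's theorem it is equivalent to $U(\Lambda)<\infty$.

Sidon sets are UC-sets, and they have $O(\log N)$ elements below $N$. Fig\`a-Talamanca \cite{ft} found a UC-set which is not Sidon. Denser examples come from sums of $m$ lacunary sequences, see Pedemonte \cite{p} and Travaglini \cite{t}, and these have about $(\log N)^m$ elements below $N$. One cannot let $m$ tend to infinity here, since Fournier and Pigno \cite{fp} showed that a UC-set does not contain parallelepipeds of arbitrarily large dimension. Examples of a different nature, again of polylog density, were given by Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{lqr}.

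The natural candidates of larger density all fail. The squares and the other polynomial sequences of degree at least two are not UC-sets (Oskolkov \cite{o}, Arkhipov and Oskolkov \cite{ao}), and neither are the primes \cite{fp}. Kashin and Tzafriri \cite{kt} proved that a random subset of $\{1,\dots,N\}$ has a large constant $U$ as soon as its size is of larger order than $\log N$.

This leaves the question of whether every UC-set satisfies a mesh condition
\begin{equation}\label{eq:mesh}
|\Lambda\cap[1,N]|\le C(\log N)^m,\qquad N\ge2,
\end{equation}
for some $C$ and $m$, as Sidon and $p$-Sidon sets do. To our knowledge the question was open and all the known examples satisfy (\ref{eq:mesh}). Here we show that the answer is negative, even if $U(\Lambda)$ is required to be close to $1$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that for every $0<\e<1$ there is a set $\Lambda$ of positive integers with $U(\Lambda)\le1+\e$ and
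\[
|\Lambda\cap[1,N]|\ge\exp\left(c\Big(\frac{\e^2\log N}{\log\log N}\Big)^{1/3}\right)
\]
for all $N\ge N_0(\e)$.
\end{thm}

Recall that $\Lambda$ is $p$-Sidon if $\hat f\in\ell_p$ for every $f\in C_\Lambda$. For $q>2$ let $K_q(\Lambda)\in[1,\infty]$ be its $\Lambda(q)$ constant, that is, the supremum of $\|f\|_q/\|f\|_2$ over the nonzero $f\in C_\Lambda$. A sum of $m$ lacunary sequences is $\frac{2m}{m+1}$-Sidon, and its $\Lambda(q)$ constants grow polynomially in $q$. Neither kind of estimate follows from uniform convergence.

\begin{co}\label{co:main}
Let $\Lambda$ be the set of Theorem \ref{thm:main}. Then $\Lambda$ is not $p$-Sidon for any $p<2$, and for some $c(\e)>0$ and all large $q$,
\[
K_q(\Lambda)\ge\exp\big(c(\e)\sqrt{q/\log q}\,\big).
\]
\end{co}

We do not determine the largest possible density. In particular we do not decide whether a UC-set can have $N^\delta$ elements below $N$ for some $\delta>0$. The last section discusses how far the method can go.

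One step of the proof resembles the work of Schechtman and Tomczak-Jaegermann \cite{stj} on polylog dimensional subspaces of $\ell_\infty^N$, although no theorem of that paper is used. They thin out a family of peaked vectors with selectors until the small entries add up to almost nothing in every coordinate at once. Suitable blocks then behave like disjointly supported functions, and the price is only a power of the logarithm of the number of coordinates. We use a similar mechanism to design a subspace. The peaks are the dyadic intervals of $\{0,\dots,n-1\}$, and we obtain a subspace of $\ell_\infty^n$ of dimension $O(\log^3n)$ which almost contains the indicators of all the initial segments.

The existence of such a subspace is known: it is the bound $O(\log^3n)$ for the approximate rank of the triangular matrix, see Alon, Lee, Shraibman and Vempala \cite{alsv} and Kashin, Malykhin and Ryutin \cite{kmr}. We need it with $\{0,1\}$ valued coordinates. The random assignment we use for this is the one behind range queries in the count-min sketch of Cormode and Muthukrishnan \cite{cm}. The new step is to read these coordinates as the digits of the frequencies. Each initial segment of $\Lambda$ is then separated from the rest of $\Lambda$ by a single point of $\T$, and this turns the approximation into an exact formula for $S_N$. The two devices used in that step, approximation along a lacunary sequence and composition with an absolutely convergent Fourier series, are standard in the theory of interpolation sets, see \cite{gh}.

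\section{Proofs}

Theorem \ref{thm:main} rests on the following finite dimensional statement.

\begin{pr}\label{pr:main}
Let $L\ge1$ be an integer, let $n=2^L$ and let $0<\eta<1$. There are an integer $d\le27L^3/\eta^2$ and vectors
\[
v_0,\dots,v_{n-1}\in\{0,1\}^d,\qquad\theta_0,\dots,\theta_{n-1}\in\R^d
\]
such that
\begin{equation}\label{eq:approx}
\big|\langle v_a,\theta_M\rangle-\one_{\{a<M\}}\big|\le\eta\qquad\mbox{for all}\ \ 0\le a,M<n.
\end{equation}
\end{pr}

We postpone its proof and derive the theorem and the corollary. Below, $\|t\|$ is the distance from a real number $t$ to the nearest integer.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}:} Put $\eta=\e/16$. For $k=1,2,\dots$ apply Proposition \ref{pr:main} with $L_k=2^k$ and $n_k=2^{L_k}$, and denote the resulting dimension and vectors by $d_k$, $v_a^k$ and $\theta_M^k$. Let
\[
D_k=1+d_k+L_k\le29L_k^3/\eta^2 .
\]
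Write $0\le a<n_k$ in binary as $a=\sum_{i<L_k}\beta_i(a)2^i$, and put
\[
u_a^k=\big(1,\ v_a^k,\ \beta_0(a),\dots,\beta_{L_k-1}(a)\big)\in\{0,1\}^{D_k}.
\]
The first coordinate will distinguish between different values of $k$, and the last $L_k$ coordinates will fix the order of the frequencies. Define
\[
Q_k=\lceil D_k/\eta\rceil,\qquad P_1=1,\qquad P_{k+1}=P_kQ_k^{D_k},
\]
and $q_{k,i}=P_kQ_k^{i-1}$ for $1\le i\le D_k$. Note that $Q_k\ge16$. Our set is
\[
\Lambda=\{\lambda_{k,a}:\ k\ge1,\ 0\le a<n_k\},\qquad
\lambda_{k,a}=\sum_{i=1}^{D_k}u_a^k(i)\,q_{k,i}.
\]
Thus the digits of $\lambda_{k,a}/P_k$ in base $Q_k$ are the coordinates of $u_a^k$. The lowest digit is $1$ and the highest $L_k$ digits are the binary digits of $a$. Hence
\begin{equation}\label{eq:order}
P_k\le\lambda_{k,0}<\lambda_{k,1}<\dots<\lambda_{k,n_k-1}<P_{k+1}.
\end{equation}

We begin with the size of $\Lambda$. If $k$ is large in terms of $\eta$, then $Q_j\le30L_j^3/\eta^3\le L_k^4$ for all $j\le k$. Also $\sum_{j\le k}D_j\le34L_k^3/\eta^2$. So, for such $k$,
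\begin{equation}\label{eq:size}
\log P_{k+1}=\sum_{j\le k}D_j\log Q_j\le136\,\eta^{-2}L_k^3\log L_k.
\end{equation}
Given a large $N$, choose $k$ with $P_{k+1}\le N<P_{k+2}$. Then
\[
\log N\ge D_k\log Q_k\ge2L_k=L_{k+1},
\]
and (\ref{eq:size}), applied with $k+1$ in place of $k$, gives
\[
\log N\le1088\,\eta^{-2}L_k^3\log\log N.
\]
By (\ref{eq:order}) we have $|\Lambda\cap[1,N]|\ge2^{L_k}$, and the lower bound in the theorem follows.

It remains to estimate $U(\Lambda)$. Fix any $N\ge1$. We claim that there is a real number $x$ with
\begin{equation}\label{eq:sep}
\big\|\lambda x-\tfrac12\one_{\{\lambda\le N\}}\big\|\le2\eta\qquad\mbox{for all}\ \ \lambda\in\Lambda.
\end{equation}
Let $\lambda_{k,M}$ be the least element of $\Lambda$ which exceeds $N$. Define vectors $t^j\in\R^{D_j}$, split in the same way as the $u_a^j$, by
\[
t^j=\begin{cases}
(\frac12,\ 0,\ 0,\dots,0)&\mbox{if }j<k,\\
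(0,\ \frac12\theta_M^k,\ 0,\dots,0)&\mbox{if }j=k,\\
0&\mbox{if }j>k.
\end{cases}
\]
By (\ref{eq:order}), $\lambda_{j,a}\le N$ holds exactly when either $j<k$, or $j=k$ and $a<M$. Therefore (\ref{eq:approx}) gives
\begin{equation}\label{eq:linear}
\big|\langle u_a^j,t^j\rangle-\tfrac12\one_{\{\lambda_{j,a}\le N\}}\big|\le\eta/2
\qquad\mbox{for all}\ \ j\ \mbox{and}\ a.
\end{equation}

List the numbers $q_{j,i}$ in increasing order as $q_1<q_2<\cdots$. If $q_s=q_{j,i}$, put $R_s=Q_j$ and let $t_s\in[0,1)$ be the fractional part of $t^j(i)$. Then $q_{s+1}=R_sq_s$ for all $s$. Let $c_s=\lfloor R_st_s\rfloor$, so that $0\le c_s\le R_s-1$, and set
\[
x=\sum_{s=1}^\infty\frac{c_s}{q_{s+1}}.
\]
For $r<s$ the number $q_sc_r/q_{r+1}$ is an integer, while
\[
0\le q_s\sum_{r>s}\frac{c_r}{q_{r+1}}\le q_s\sum_{r>s}\Big(\frac1{q_r}-\frac1{q_{r+1}}\Big)=\frac1{R_s}.
\]
So $q_sx$ is congruent modulo $1$ to a point of $[c_s/R_s,(c_s+1)/R_s]$, an interval which also contains $t_s$. In other words,
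\[
\|q_{j,i}x-t^j(i)\|\le1/Q_j\qquad\mbox{for all}\ \ j\ \mbox{and}\ i.
\]
Adding these inequalities over the $i$ with $u_a^j(i)=1$ we get
\[
\big\|\lambda_{j,a}x-\langle u_a^j,t^j\rangle\big\|\le D_j/Q_j\le\eta.
\]
Together with (\ref{eq:linear}) this proves (\ref{eq:sep}).

Next we remove the error in (\ref{eq:sep}). Consider the function
\[
\tau(t)=1-4\|t\|=\sum_{m\in\Z,\ m\ {\rm odd}}\frac4{\pi^2m^2}\,e(mt).
\]
Its Fourier coefficients are nonnegative with sum $1$, and $\tau(t+\frac12)=-\tau(t)$. Put $\delta=2\eta<1/8$ and
\[
g(t)=\frac12-\frac{\tau(t-\delta)+\tau(t+\delta)}{4(1-4\delta)}.
\]
If $\|t\|\le\delta$ then $\tau(t-\delta)+\tau(t+\delta)=2(1-4\delta)$. Hence $g(t)=0$ when $\|t\|\le\delta$, and $g(t)=1$ when $\|t-\frac12\|\le\delta$. Moreover,
\begin{equation}\label{eq:norm}
\sum_{m\in\Z}|\hat g(m)|\le\frac12+\frac1{2(1-4\delta)}\le1+4\delta\le1+\e.
\end{equation}
By (\ref{eq:sep}), $g(\lambda x)=\one_{\{\lambda\le N\}}$ for every $\lambda\in\Lambda$. It follows that, for all $f\in C_\Lambda$,
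\begin{equation}\label{eq:formula}
S_Nf(t)=\sum_{m\in\Z}\hat g(m)f(t+mx).
\end{equation}
Indeed, the series converges uniformly, and its $\lambda$-th Fourier coefficient is
\[
\hat f(\lambda)\sum_{m\in\Z}\hat g(m)e(m\lambda x)=\hat f(\lambda)g(\lambda x).
\]
This equals $\hat f(\lambda)\one_{\{\lambda\le N\}}$ for $\lambda\in\Lambda$ and vanishes for all other $\lambda$. Finally, (\ref{eq:norm}) and (\ref{eq:formula}) give $\|S_Nf\|_\infty\le(1+\e)\|f\|_\infty$.
\endpf

\noindent{\bf Proof of Corollary \ref{co:main}:} Write $n=|\Lambda\cap[1,N]|$. By the Salem--Zygmund inequality (see \cite{k}) there is a choice of signs for which
\[
\Big\|\sum_{\lambda\in\Lambda\cap[1,N]}\pm e(\lambda t)\Big\|_\infty\le C\sqrt{n\log N}.
\]
If $\Lambda$ were $p$-Sidon with $p<2$, the closed graph theorem would give $n^{1/p}\le C'\sqrt{n\log N}$ with $C'$ independent of $N$. This is (\ref{eq:mesh}) with $m=p/(2-p)$, which contradicts Theorem \ref{thm:main}.

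For the second assertion let $F(t)=\sum_{\lambda\in\Lambda\cap[1,N]}e(\lambda t)$. Then $\|F\|_2=\sqrt n$, and ${\rm Re}\,F(t)\ge n/2$ for $|t|\le1/(6N)$. Hence
\[
K_q(\Lambda)\ge\tfrac12\sqrt n\,(3N)^{-1/q}.
\]
Fix $0<\gamma<1$ and let $N$ be the integer part of $\exp(\gamma q^{3/2}/\sqrt{\log q})$. For large $q$, Theorem \ref{thm:main} gives $\log n\ge c_1(\e)\gamma^{1/3}\sqrt{q/\log q}$, whereas $q^{-1}\log(3N)\le2\gamma\sqrt{q/\log q}$. The assertion follows by taking $\gamma$ small in terms of $\e$.
\endpf

For Proposition \ref{pr:main} we need only the simplest tail estimate for selectors.

\begin{lm}\label{lm:sel}
Let $Z$ be a sum of at most $m$ independent $\{0,1\}$ valued random variables, each with mean $\rho$. Then, for every integer $k\ge1$,
\[
{\rm Prob}(Z\ge k)\le(e\rho m/k)^k.
\]
\end{lm}

Indeed, if $Z\ge k$ then some $k$ of the variables are all equal to $1$. This has probability at most $\binom mk\rho^k\le(e\rho m/k)^k$.

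\medskip
\noindent{\bf Proof of Proposition \ref{pr:main}:} For $1\le\ell\le L$, partition $\{0,\dots,n-1\}$ into $2^\ell$ intervals of equal length, and call these the dyadic intervals of level $\ell$. We write $\ell(I)$ for the level of $I$, and $I_\ell(a)$ for the interval of level $\ell$ which contains $a$. The binary expansion of $M<n$ represents $\{a:0\le a<M\}$ as the disjoint union of a family ${\cal D}_M$ of dyadic intervals, with at most one interval of each level.

Let
\[
w=\lceil2L/\eta\rceil,\qquad B=\lceil8L/\eta\rceil,\qquad d=LwB\le27L^3/\eta^2,
\]
and index the coordinates of $\R^d$ by the triples $(\ell,r,b)$ with $1\le\ell\le L$, $1\le r\le w$ and $1\le b\le B$. For every dyadic interval $I$ and every $1\le r\le w$, choose $h(I,r)$ uniformly in $\{1,\dots,B\}$, all the choices being independent. Attach to $I$ the random set of $w$ coordinates
\[
\sigma_I=\{(\ell(I),r,h(I,r)):\ 1\le r\le w\},
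\]
and put
\[
v_a=\sum_{\ell=1}^L\one_{\sigma_{I_\ell(a)}},\qquad
\theta_M=\frac1w\sum_{I\in{\cal D}_M}\one_{\sigma_I}.
\]
Sets attached to intervals of different levels are disjoint. So $v_a\in\{0,1\}^d$, and
\begin{equation}\label{eq:rows}
\langle v_a,\theta_M\rangle=\sum_{I\in{\cal D}_M}\psi_I(a),\qquad\mbox{where}\quad
\psi_I(a)=\frac1w\,\big|\sigma_I\cap\sigma_{I_{\ell(I)}(a)}\big|.
\end{equation}

We split the sum in (\ref{eq:rows}) into peaks and small entries. If $a\in I$ then $\psi_I(a)=1$. This happens for exactly one $I\in{\cal D}_M$ if $a<M$, and for none if $a\ge M$. Thus
\[
\langle v_a,\theta_M\rangle=\one_{\{a<M\}}+\frac{Z_{a,M}}w,
\]
where
\[
Z_{a,M}=\sum_{I\in{\cal D}_M,\ a\notin I}\ \sum_{r=1}^w\one_{\{h(I,r)=h(I_{\ell(I)}(a),r)\}}.
\]

In each term of $Z_{a,M}$ the intervals $I$ and $I_{\ell(I)}(a)$ are different, so the term has mean $1/B$. Since ${\cal D}_M$ contains at most one interval of each level, different terms depend on disjoint pairs of the variables $h(\cdot,\cdot)$. Hence $Z_{a,M}$ is a sum of at most $Lw$ independent selectors. Apply Lemma \ref{lm:sel} with $k=\lceil\eta w\rceil\ge2L$. As $e^2<8$,
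\[
{\rm Prob}(Z_{a,M}\ge\eta w)\le\Big(\frac{eL}{\eta B}\Big)^k\le\Big(\frac e8\Big)^{2L}<4^{-L}.
\]
There are $4^L$ pairs $(a,M)$. So with positive probability $0\le Z_{a,M}<\eta w$ for all of them, and then (\ref{eq:approx}) holds.
\endpf

\section{Remarks}

\begin{re}
The construction can be made explicit if one accepts the exponent $1/5$ in place of $1/3$.
\end{re}
Take a prime $p$ with $L^2/\eta\le p\le2L^2/\eta$ and let $w=B=p$. A dyadic interval $I$ of level $\ell$ is coded by a binary word of length $\ell$. Regard this word as the list of coefficients of a polynomial of degree less than $L$ over $\Z/p\Z$, and let $h(I,r)$ be the value of this polynomial at $r$. Two different intervals of the same level give polynomials which agree at fewer than $L$ points. So $Z_{a,M}\le L^2\le\eta w$ for all $a$ and $M$, and (\ref{eq:approx}) holds with $d=Lp^2\le4L^5/\eta^2$. The proof of Theorem \ref{thm:main} then yields an explicit set with $U(\Lambda)\le1+\e$ and
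\[
|\Lambda\cap[1,N]|\ge\exp\big(c(\e)(\log N/\log\log N)^{1/5}\big)
\]
for all large $N$.

\begin{re}
A better bound on $d$ in Proposition \ref{pr:main} would improve the exponent $1/3$, but not beyond $1/2$.
\end{re}
The reason is the known lower bound $d\ge cL^2$ (see \cite{alsv}, \cite{kmr}), whose proof we recall. Suppose that (\ref{eq:approx}) holds with $\eta\le1/4$, and put $A_{a,M}=\langle v_a,\theta_M\rangle$. The columns of $A$ have norm at most $5/4$ in a subspace of $\ell_\infty^n$ of dimension at most $d$. By John's theorem, $A_{a,M}=\langle y_a,z_M\rangle$ for some vectors in Euclidean space with $|y_a|\le1$ and $|z_M|\le\frac54\sqrt d$. The Hilbert matrix $H_{a,M}=(M-a-\frac12)^{-1}$ has norm at most $\pi$ on $\ell_2^n$, and $H_{a,M}$ has the same sign as $A_{a,M}-\frac12$. Consequently
\[
cn\log n\le\frac14\sum_{a,M}|H_{a,M}|\le\sum_{a,M}H_{a,M}\Big(A_{a,M}-\frac12\Big)\le\pi n\Big(\frac54\sqrt d+\frac12\Big).
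\]

This limits our method only, and it is not an upper bound for general UC-sets. It does suggest asking whether every UC-set has at most $\exp(C\sqrt{\log N})$ elements below $N$. We cannot prove even the bound $N^{o(1)}$. The latter would follow if every UC-set were a $\Lambda(q)$-set for all finite $q$, whereas \cite{lqr} lists as open whether a UC-set is a $\Lambda(q)$-set for even one $q>1$. Corollary \ref{co:main} does not answer that question, but it shows that the constants in a positive answer cannot be polynomial in $q$.

\end{document}
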